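\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\lt}{\otimes^{\mathbf{L}}}

\begin{document}

\title[Reciprocity of Coxeter polynomials]
{Reciprocity of Coxeter polynomials for some classes of Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over a positively graded finite dimensional algebra, any bimodule which is perfect on both sides acts with the same characteristic polynomial on the Grothendieck groups of projective and of simple modules. The bimodule need not be graded and the Cartan matrix may be singular. We deduce that the Coxeter polynomial is palindromic or antipalindromic for a large class of Gorenstein algebras which are not assumed to be graded. For arbitrary Gorenstein algebras we reduce this property to a trace identity for symmetric algebras, which remains open.
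\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Much of what is known about derived categories of finite dimensional algebras was first seen in their Grothendieck groups. A basic invariant of this kind is the Coxeter polynomial, see \cite{LP}. It is defined for every Gorenstein algebra, as the characteristic polynomial of the Auslander--Reiten translation on the Grothendieck group of perfect complexes.

If the Cartan matrix is invertible, then the Coxeter transformation is an isometry of a non-degenerate bilinear form. Hence its characteristic polynomial is {\em reciprocal}, that is, palindromic or antipalindromic. This classical argument covers finite global dimension, but it gives no information on the kernel of a singular Cartan matrix. The recent paper \cite{Co} asks whether the Coxeter polynomial of a Gorenstein algebra is always reciprocal.

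For an algebra with a $\mathbb{Z}$-grading whose degree zero part is semisimple, one can repair the argument using the graded Cartan matrix, which has non-zero determinant, cf. \cite{Wi}. This works for graded bimodules, such as the one defining the Serre functor. For derived equivalences one can also transport gradings as in \cite{Ro}. However, graded algebras can be glued along bimodules which are neither graded nor invertible, and then these methods do not apply.

In the present paper we treat such bimodules. A complex of bimodules which is perfect on both sides acts on two Grothendieck groups, spanned by the projective and by the simple modules. We call an algebra {\em balanced} if the two actions always have the same trace. A balanced Gorenstein algebra has reciprocal Coxeter polynomial.

We show that positively graded algebras are balanced, see Theorem~\ref{thm1}. In characteristic zero the grading group can be any left-ordered group. The proof is the main point of the paper. It connects the two traces through a family of twisted Hochschild complexes. Euler characteristics of Hochschild complexes were related to traces, for smooth algebras, by Happel \cite{Ha2} and Lunts \cite{Ln}, and we use that relation in degree zero.

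We then show that balancedness is preserved by derived equivalences, by singular equivalences of Morita type with level, and by a class of nilpotent extensions, see Theorem~\ref{thm2}. This answers the question from \cite{Co} affirmatively for all Gorenstein algebras obtained by these operations from graded algebras and from algebras with invertible Cartan matrix. We do not settle the question in general. We prove that it is equivalent to its special case of Gorenstein dimension at most one, and to the statement that all symmetric algebras are balanced, see Theorem~\ref{thm3}.

Section~\ref{s2} contains definitions and elementary properties. Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections~\ref{s3}, \ref{s4} and \ref{s5}, respectively.

\section{Generalities on bimodules and Grothendieck groups}\label{s2}

\subsection{Notation and conventions}\label{s2.1}

We fix an algebraically closed field $\Bbbk$. Algebras and their modules are finite dimensional over $\Bbbk$, and modules are left modules. Unadorned tensor products are over $\Bbbk$, and $D=\mathrm{Hom}_{\Bbbk}({}_-,\Bbbk)$.

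For an algebra $A$, let $K(A)$ be the Grothendieck group of perfect complexes and $G(A)$ that of the bounded derived category, both tensored with $\mathbb{Q}$. The Euler form is a perfect pairing between $K(A)$ and $G(A)$. The Cartan map is denoted by $c_A:K(A)\to G(A)$.

\subsection{The two actions of a bimodule}\label{s2.2}

A bounded complex $X$ of $A$-$B$--bimodules is called {\em biperfect} if it is perfect both over $A$ and over $B^{\mathrm{op}}$. In this case $X\lt_B{}_-$ preserves perfect complexes and bounded complexes. It induces maps
\[
X_K:K(B)\to K(A),\qquad X_G:G(B)\to G(A),\qquad c_AX_K=X_Gc_B.
\]
Derived tensor products of biperfect complexes are biperfect. For $A=B$, put
\begin{equation}\label{eq1}
\delta(X):=\tr X_K-\tr X_G=\tr(X_K|_{\ker c_A})-\tr(X_G|_{\operatorname{coker}c_A}).
\end{equation}
The second equality holds because $c_A$ identifies $K(A)/\ker c_A$ with its image.

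We say that $A$ is {\em balanced} if $\delta(X)=0$ for every biperfect complex $X$ of $A$-$A$--bimodules. Applying this to tensor powers of $X$, we see that $X_K$ and $X_G$ then have the same characteristic polynomial. By \eqref{eq1}, an algebra with invertible Cartan matrix is balanced.

\begin{lemma}\label{lem1}
{\hspace{2mm}}
\begin{enumerate}[$($i$)$]
\item\label{lem1.1} The maps $X_K$ and $X_G$ are additive on distinguished triangles. For biperfect complexes $X$ of $A$-$B$--bimodules and $Y$ of $B$-$A$--bimodules, we have $\delta(X\lt_BY)=\delta(Y\lt_AX)$.
\item\label{lem1.2} If $X$ is perfect as a complex of $A$-$A$--bimodules, then $X_K$ vanishes on $\ker c_A$. Moreover, the Hochschild homology $\HH_*(A,X)$ is bounded and its Euler characteristic equals both $\tr X_K$ and $\tr X_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim~\eqref{lem1.1} follows from the definitions and the cyclicity of the trace. For claim~\eqref{lem1.2}, we may assume that $X=Af\otimes f'A$, where $f$ and $f'$ are idempotents. Both maps then send $[V]$ to $\dim(f'V)\,[Af]$. Hence $X_K$ factors through $c_A$, and both traces equal $\dim f'Af$. The Hochschild homology of $X$ is $f'Af$, placed in degree zero.
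\end{proof}

\subsection{Coxeter polynomials}\label{s2.3}

A monic polynomial $p$ of degree $n$ is {\em reciprocal} if $t^np(t^{-1})=\pm p(t)$. The characteristic polynomial of an element of $\mathrm{GL}_n(\mathbb{Z})$ is reciprocal if and only if it equals that of the inverse element.

An algebra $A$ is {\em Gorenstein} if $DA$ has finite projective dimension on both sides. In this case $DA$ is a two-sided tilting complex and $DA\lt_A{}_-$ is the Serre functor on perfect complexes, see \cite{Ha1}. The {\em Coxeter polynomial} of $A$ is the characteristic polynomial of $-(DA)_K$.

\begin{lemma}\label{lem2}
Let $A$ be balanced and $X$ a two-sided tilting complex of $A$-$A$--bimodules. Then the characteristic polynomial of $X_K$ is reciprocal. In particular, if $A$ is also Gorenstein, then its Coxeter polynomial is reciprocal.
\end{lemma}

\begin{proof}
The autoequivalence $X\lt_A{}_-$ preserves the Euler form, so $X_G$ is the transpose of $X_K^{-1}$. Hence $X_K$ and $X_K^{-1}$ have the same characteristic polynomial. For the last claim, take $X=DA[-1]$.
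\end{proof}

\subsection{Positively graded algebras}\label{s2.4}

Let $\Gamma$ be a left-ordered group with identity element $e$, and set $\Gamma^+=\{g:g\geq e\}$ and $\Gamma^-=\{g:g\leq e\}$. These are submonoids, inverse to each other, with union $\Gamma$ and intersection $\{e\}$.

We say that $A$ is {\em positively graded} by $\Gamma$ if it has a grading $A=\bigoplus_{g\in\Gamma^+}A_g$ such that $A_e$ has finite global dimension. We write $\pi:A\to A_e$ for the projection. It is an algebra homomorphism. Its kernel is nilpotent, because $g<gh$ for $h>e$ and only finitely many $A_g$ are non-zero.

Examples for $\Gamma=\mathbb{Z}$ include quotients of path algebras by homogeneous admissible ideals, and trivial extensions of algebras of finite global dimension. Other groups allow inhomogeneous relations. For instance, any finite dimensional quotient of $\Bbbk\langle x,y\rangle/(xy-y^2x)$ by monomials is positively graded by the Baumslag--Solitar group $\langle x,y: xy=y^2x\rangle$, with its lexicographic left order.

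\section{Positively graded algebras are balanced}\label{s3}

\subsection{The result}\label{s3.1}

\begin{theorem}\label{thm1}
Let $A$ be positively graded by a left-ordered group $\Gamma$. Assume that $\Gamma=\mathbb{Z}$ or that $\Bbbk$ has characteristic zero. Then $A$ is balanced.
\end{theorem}

Throughout this section we fix such an algebra $A$ and a biperfect complex $X$ of $A$-$A$--bimodules. We stress that $X$ carries no grading by $\Gamma$. Replacing $\Gamma$ by a subgroup if necessary, we assume that it is countable.

\subsection{A rank inequality}\label{s3.2}

We attach a real number $\rk(m)$ to a matrix $m$ over $\Bbbk\Gamma$. If $\Gamma=\mathbb{Z}$, it is the rank of $m$ over $\Bbbk(t)$.

Otherwise, choose bases of $A$ and $X$, with that of $A$ homogeneous. All matrices used below have coefficients in the field generated by the corresponding structure constants. This field is finitely generated over $\mathbb{Q}$, and we embed it into $\mathbb{C}$. A matrix $m$ then acts by left multiplication on columns over $\ell^2(\Gamma)$, commuting with right translations. We let $\rk(m)$ be the von Neumann dimension of the closure of its image, see \cite[Chapter~1]{Lu}.

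In both cases the following standard properties hold:
\begin{enumerate}[$($I$)$]
\item\label{r1} $\rk$ does not increase under passing to a submatrix and does not change under multiplication by an invertible matrix;
\item\label{r2} if $mm'=0$ and $m$ has $n$ columns, then $\rk(m)+\rk(m')\leq n$.
\end{enumerate}

Taking the coefficient of $e$ gives algebra homomorphisms $\Bbbk\Gamma^{\pm}\to\Bbbk$. We denote them by $m\mapsto m^0$ and call $m^0$ the {\em constant term} of $m$. The next proof is the wandering subspace argument from the theory of analytic operator algebras, cf. \cite{Ar} and, for a closely related statement on zero divisors, \cite{Li}.

\begin{lemma}\label{lem3}
If $m$ is a matrix over $\Bbbk\Gamma^+$ or over $\Bbbk\Gamma^-$, then $\rk(m)\geq\rank(m^0)$.
\end{lemma}

\begin{proof}
Reversing the order if necessary, we assume that $m$ is defined over $\Bbbk\Gamma^+$. By \eqref{r1}, we may assume that $m$ is an $r\times r$ matrix with $m^0$ invertible. For $\Gamma=\mathbb{Z}$, the polynomial $\det m$ has non-zero constant term, and we are done.

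In the other case, consider the closed subspaces
\[
H=\ell^2(\Gamma^+)^r,\qquad H'=\ell^2(\Gamma^+\setminus\{e\})^r,\qquad U=\overline{mH},\qquad U'=\overline{mH'}
\]
of $\ell^2(\Gamma)^r$. We have $U'\subset H'$, and $U$ is the sum of $U'$ and the span of the columns of $m$. These columns are linearly independent modulo $H'$, as $m^0$ is invertible. Therefore the orthogonal complement $W$ of $U'$ in $U$ has complex dimension $r$.

For $g>e$, we have $Hg\subset H'$. Hence $Wg\subset U'$ is orthogonal to $W$. If $g\neq h$, then one of $gh^{-1}$ and $hg^{-1}$ is greater than $e$, so $Wg$ and $Wh$ are orthogonal. The closure of the image of $m$ thus contains the Hilbert sum of all $Wg$. This sum is equivariantly isometric to $\ell^2(\Gamma)^r$, which gives $\rk(m)\geq r$.
\end{proof}

\begin{lemma}\label{lem4}
Let $(C_i,d_i:C_i\to C_{i-1})$ be a complex of free right $\Bbbk\Gamma$-modules of finite ranks $n_i$, with $C_i=0$ for $i\ll0$. Assume that all $d_i$ are matrices over $\Bbbk\Gamma^+$, or that all are matrices over $\Bbbk\Gamma^-$. Let $C^0$ be the complex of vector spaces with differentials $d_i^0$, and assume that its homology is bounded. Then, for all sufficiently large $j$, its Euler characteristic is
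\begin{equation}\label{eq2}
\chi(C^0)=\sum_{i\leq j}(-1)^in_i-(-1)^j\rk(d_{j+1}).
\end{equation}
\end{lemma}

\begin{proof}
For large $j$, exactness of $C^0$, Lemma~\ref{lem3} and \eqref{r2} give
\[
n_j=\rank(d_j^0)+\rank(d_{j+1}^0)\leq\rk(d_j)+\rk(d_{j+1})\leq n_j.
\]
Hence $\rk(d_{j+1})=\rank(d_{j+1}^0)$. With this substitution, \eqref{eq2} is the Euler--Poincar\'e formula for the truncation $C^0_{\leq j}$.
\end{proof}

\subsection{Two twisted Hochschild complexes}\label{s3.3}

We put two $A$-$A$--bimodule structures on $X\otimes\Bbbk\Gamma$. For $a\in A_g$, they are given by
\[
\begin{array}{lll}
X^+:& a(x\otimes r)=ax\otimes gr,& (x\otimes r)a=xa\otimes r;\\[1mm]
X^-:& a(x\otimes r)=ax\otimes r,& (x\otimes r)a=xa\otimes g^{-1}r.
\end{array}
\]
Both commute with the right action of $\Bbbk\Gamma$.

Let $C^{\pm}$ be the total Hochschild complex of $A$ with coefficients in $X^{\pm}$. It is built from the spaces $X\otimes\Bbbk\Gamma\otimes A^{\otimes n}$, where $n\geq0$. Its terms are free right $\Bbbk\Gamma$-modules of finite rank, and they vanish in sufficiently low homological degrees. In our bases, the differentials of $C^{\pm}$ are matrices over $\Bbbk\Gamma^{\pm}$.

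\begin{lemma}\label{lem5}
The complexes $C^+$ and $C^-$ of right $\Bbbk\Gamma$-modules are isomorphic.
\end{lemma}

\begin{proof}
For $a_i\in A_{g_i}$, define $\theta:C^+\to C^-$ by
\[
\theta(x\otimes r\otimes a_1\otimes\dots\otimes a_n)=x\otimes g_1\cdots g_nr\otimes a_1\otimes\dots\otimes a_n.
\]
This is given by a diagonal matrix with entries in $\Gamma$, so it is invertible. It commutes with the differential of $X$. It also commutes with the inner face maps, since they do not change the product $g_1\cdots g_n$. For the first face map, both compositions give
\[
xa_1\otimes g_2\cdots g_nr\otimes a_2\otimes\dots\otimes a_n.
\]
For the last face map, both give
\[
a_nx\otimes g_1\cdots g_nr\otimes a_1\otimes\dots\otimes a_{n-1}.\qedhere
\]
\end{proof}

\subsection{The constant terms}\label{s3.4}

\begin{lemma}\label{lem6}
The complexes $(C^+)^0$ and $(C^-)^0$ have bounded homology, and
\[
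\chi\big((C^+)^0\big)=\tr X_G,\qquad\chi\big((C^-)^0\big)=\tr X_K.
\]
\end{lemma}

\begin{proof}
Put $E=A_e$. As $E$ has finite global dimension and $\Bbbk$ is algebraically closed, every bounded complex of $E$-$E$--bimodules is perfect. So Lemma~\ref{lem1}\eqref{lem1.2} applies to all such complexes.

The complex $(C^+)^0$ computes the Hochschild homology of $A$ with coefficients in $X$, where the left action is now taken through $\pi$. This bimodule complex is $E\otimes_EX$, with $E$ viewed as an $A$-$E$--bimodule. By cyclic invariance of Hochschild homology,
\[
H_*\big((C^+)^0\big)\cong\HH_*(E,Z),\qquad Z:=X\lt_AE.
\]
The complex $Z$ is bounded since $X$ is perfect on the right. Hence the homology is bounded, with Euler characteristic $\tr Z_G$. The map $Z_G$ is the composition
\[
G(E)\longrightarrow G(A)\xrightarrow{\ X_G\ }G(A)\longrightarrow G(E),
\]
where the outer maps are inflation along $\pi$ and restriction to $E$. They are mutually inverse, as $\ker\pi$ is nilpotent. Thus $\tr Z_G=\tr X_G$.

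In $(C^-)^0$ it is the right action which is taken through $\pi$. In the same way,
\[
H_*\big((C^-)^0\big)\cong\HH_*(E,Z'),\qquad Z':=E\lt_AX,
\]
and $Z'$ is bounded since $X$ is perfect on the left. The Euler characteristic is $\tr Z'_K$. Here $Z'_K$ is obtained from $X_K$ by composing with the mutually inverse maps induced by $A\otimes_E{}_-$ and $E\otimes_A{}_-$. Thus $\tr Z'_K=\tr X_K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{s3.5}

By Lemma~\ref{lem6}, we can apply Lemma~\ref{lem4} to both $C^+$ and $C^-$, with the same $j$. By Lemma~\ref{lem5} and \eqref{r1}, the right-hand sides of \eqref{eq2} for these two complexes agree. Lemma~\ref{lem6} now gives $\tr X_G=\tr X_K$. \qed

\section{Algebras built from balanced algebras}\label{s4}

\subsection{The result}\label{s4.1}

Following \cite{Wa}, algebras $A$ and $B$ are {\em singularly equivalent of Morita type with level $l$} if there are an $A$-$B$--bimodule $X$ and a $B$-$A$--bimodule $Y$, projective on both sides, such that $X\otimes_BY$ and $Y\otimes_AX$ are stably isomorphic to the $l$-th bimodule syzygies of $A$ and $B$, respectively. This includes stable equivalences of Morita type.

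\begin{theorem}\label{thm2}
A finite product of balanced algebras is balanced. Further, if $B$ is balanced, then $A$ is balanced in each of the following cases.
\begin{enumerate}[$($a$)$]
\item\label{thm2.1} The algebra $A$ is derived equivalent to $B$.
\item\label{thm2.2} The algebras $A$ and $B$ are singularly equivalent of Morita type with level.
\item\label{thm2.3} We have $A=B\oplus J$, where $B$ is a subalgebra and $J$ is a nilpotent ideal. The $B$-$B$--bimodule $J$ is biperfect, and $-1$ is not an eigenvalue of $J_K$.
\end{enumerate}
\end{theorem}

The eigenvalue condition in \eqref{thm2.3} holds whenever $J_K$ is nilpotent. This covers tensor algebras of nilpotent bimodules which are projective on both sides. It also covers block triangular algebras. Combining Theorems~\ref{thm1} and \ref{thm2} with Lemma~\ref{lem2}, we get, for example, the following statement.

\begin{corollary}\label{cor1}
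Let $A$ be a block triangular matrix algebra whose off-diagonal blocks are biperfect over the corresponding diagonal blocks. Assume that each diagonal block either satisfies the hypotheses of Theorem~\ref{thm1} or has invertible Cartan matrix. Then $A$ is balanced. If $A$ is Gorenstein, then its Coxeter polynomial is reciprocal, and so the Coxeter transformation and its inverse have the same spectral radius.
\end{corollary}

Nothing here requires the gradings of the diagonal blocks to extend to $A$. The Cartan matrix of $A$ is singular as soon as that of one diagonal block is singular. For two Gorenstein diagonal blocks, biperfectness of the off-diagonal block is equivalent to $A$ being Gorenstein, see \cite[Theorem~3.3]{Ch}.

\subsection{A transfer principle}\label{s4.2}

\begin{proposition}\label{prop1}
Let $B$ be balanced. Let $X$ and $Y$ be biperfect complexes of $A$-$B$--bimodules and $B$-$A$--bimodules, respectively, and put $\Theta=X\lt_BY$. If $\Theta_K$ is injective on $\ker c_A$, then $A$ is balanced.
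\end{proposition}

\begin{proof}
Let $M$ be a biperfect complex of $A$-$A$--bimodules. Write $\Theta^j$ for the derived tensor powers of $\Theta$. For $j\geq1$, Lemma~\ref{lem1}\eqref{lem1.1} and balancedness of $B$ give
\begin{equation}\label{eq3}
\delta(\Theta^j\lt_AM)=\delta(Y\lt_A\Theta^{j-1}\lt_AM\lt_AX)=0.
\end{equation}
The spaces $\ker c_A$ and $\operatorname{coker}c_A$ have the same dimension. Taking $M=A$ in \eqref{eq3} and using \eqref{eq1}, we see that $\Theta$ has the same characteristic polynomial on both of them. By assumption, this polynomial has non-zero constant term.

By the Cayley--Hamilton theorem, there is a polynomial $f=\sum_{j\geq1}f_jt^j$ over $\mathbb{Q}$ such that $f(\Theta)$ acts as the identity on both spaces. For arbitrary $M$, equations \eqref{eq1} and \eqref{eq3} now yield
\[
\delta(M)=\sum_{j\geq1}f_j\,\delta(\Theta^j\lt_AM)=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}\label{s4.3}

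Over a product of algebras, both traces of a bimodule complex are the sums of the traces of its diagonal blocks. This proves the first claim. In the remaining cases we apply Proposition~\ref{prop1}.

In case \eqref{thm2.1}, there are mutually inverse two-sided tilting complexes $X$ and $Y$, see \cite{Ri2}. Then $\Theta\cong A$.

In case \eqref{thm2.2}, take $X$ and $Y$ from the definition. Projective bimodules act by zero on $\ker c_A$, by Lemma~\ref{lem1}\eqref{lem1.2}. Hence $\Theta_K$ acts there as $(-1)^l$.

In case \eqref{thm2.3}, take $X={}_AA_B$ and $Y={}_BA_A$. Both are biperfect. They induce the induction map $\ind:K(B)\to K(A)$ and the restriction map $\res:K(A)\to K(B)$. As $J$ is nilpotent, $\ind$ is bijective. The map $\res\circ\ind=1+J_K$ is bijective by assumption. Therefore $\Theta_K=\ind\circ\res$ is bijective as well. \qed

\section{Reduction of the general question to symmetric algebras}\label{s5}

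\subsection{The result}\label{s5.1}

Our last result shows that balancedness is exactly what is needed in general.

\begin{theorem}\label{thm3}
The following statements about algebras over $\Bbbk$ are equivalent.
\begin{enumerate}[$($a$)$]
\item\label{thm3.1} Every Gorenstein algebra has reciprocal Coxeter polynomial.
\item\label{thm3.2} Every Gorenstein algebra of self-injective dimension at most one has reciprocal Coxeter polynomial.
\item\label{thm3.3} Every symmetric algebra is balanced.
\item\label{thm3.4} For every algebra $A$ and every two-sided tilting complex $X$ of $A$-$A$--bimodules, the characteristic polynomial of $X_K$ is reciprocal.
\end{enumerate}
\end{theorem}

\subsection{A triangular algebra attached to a bimodule}\label{s5.2}

Let $\Lambda$ be a symmetric algebra and $M$ a $\Lambda$-$\Lambda$--bimodule which is projective on both sides. Put $B=\Lambda\times\Lambda\times\Lambda$. Let $N$ be the $B$-$B$--bimodule with blocks
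\[
N_{21}=N_{32}=\Lambda,\qquad N_{31}=M,
\]
and all other blocks zero. Consider the tensor algebra $A=B\oplus N\oplus(N\otimes_BN)$.

\begin{lemma}\label{lem7}
The algebra $A$ is Gorenstein of self-injective dimension at most one, and
\[
\tr\big((DA)_K^{-1}\big)-\tr\big((DA)_K\big)=\delta(M).
\]
\end{lemma}

\begin{proof}
Every $A$-module $V$ has the standard presentation
\[
0\to A\otimes_BN\otimes_BV\to A\otimes_BV\to V\to0.
\]
Thus $V$ has projective dimension at most one if it is projective over $B$. The same holds for right modules. As $B$ is self-injective and $A$ is projective over $B$ on both sides, so is $DA$. This proves the first claim.

Put $u=N_K$ and $v=(DN)_K$. These are $3\times3$ block matrices whose possibly non-zero blocks are
\[
u_{21}=u_{32}=1,\quad u_{31}=M_K,\qquad v_{12}=v_{23}=1,\quad v_{13}=(DM)_K.
\]
Decomposing $A$ and $DA$ as $B$-$B$--bimodules and using $D\Lambda\cong\Lambda$, we get
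\[
\res\circ\ind=1+u+u^2=(1-u)^{-1},\qquad
\res\circ(DA)_K\circ\ind=1+v+v^2=(1-v)^{-1}.
\]
As $\ind$ is bijective, $(DA)_K$ is conjugate to $(1-u)(1-v)^{-1}$. With $n=\dim K(\Lambda)$, it follows that
\begin{align*}
\tr\big((DA)_K\big)&=3n-\tr(uv)-\tr(uv^2)=3n-\tr(uv)-\tr M_K,\\
\tr\big((DA)_K^{-1}\big)&=3n-\tr(vu)-\tr(vu^2)=3n-\tr(uv)-\tr(DM)_K.
\end{align*}
Since $\Lambda$ is symmetric, $DM\otimes_\Lambda{}_-$ is left adjoint to $M\otimes_\Lambda{}_-$. Hence $(DM)_K$ is the transpose of $M_G$, and the second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}\label{s5.3}

The implications \eqref{thm3.4}$\Rightarrow$\eqref{thm3.1}$\Rightarrow$\eqref{thm3.2} are immediate.

Assume \eqref{thm3.2}. Let $\Lambda$ be symmetric and $X$ a biperfect complex of $\Lambda$-$\Lambda$--bimodules. A sufficiently high syzygy $M$ in a projective bimodule resolution of $X$ is projective on both sides. By Lemma~\ref{lem1}, we have $\delta(X)=\pm\delta(M)$. The algebra $A$ from Subsection~\ref{s5.2} has reciprocal Coxeter polynomial by \eqref{thm3.2}, so $\delta(M)=0$ by Lemma~\ref{lem7}. This proves \eqref{thm3.3}.

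Assume \eqref{thm3.3}, and let $A$ and $X$ be as in \eqref{thm3.4}. The trivial extension $T=A\oplus DA$ is symmetric. By \cite[Theorem~3.1]{Ri1} and its proof, $T\lt_AX$ is a tilting complex over $T$. Moreover, the right action of $A$ extends to an identification of its endomorphism algebra, acting on the right, with $T$.

By \cite[Section~3]{Ri2}, this action is realized by a two-sided tilting complex $\widetilde{X}$ of $T$-$T$--bimodules. In particular, $\widetilde{X}f\cong T\lt_AXf$ for every idempotent $f\in A$. The isomorphism $\ind:K(A)\to K(T)$ therefore intertwines $X_K$ and $\widetilde{X}_K$. As $T$ is balanced, Lemma~\ref{lem2} applied to $\widetilde{X}$ proves \eqref{thm3.4}. \qed

\end{document}
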